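\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Om}{\Omega^{\circ}_n}
\newcommand{\Rn}{\mathfrak{R}^{\circ}_n}
\newcommand{\NN}{\widetilde{N}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lt}{lt}

\title[Monomial subspaces and real double flag varieties]
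{Monomial subspaces and orbits on real double flag varieties
for the Siegel parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $\U(n,n)$ or $\Sp_{2n}(\R)$, let $P_G$ be its Siegel parabolic
subgroup with Levi factor $H$, and let $B_H$ be a Borel subgroup of $H$.
Nishiyama and Tauchi classified the $H$-orbits on $H/B_H\times G/P_G$ by
signed partial permutations, or equivalently by decorated clans.

We give a short, self-contained proof of their theorem. Every subspace of
$\F^n\oplus\F^n$, where $\F=\C$ or $\R$, has a unique monomial form under
pairs of unitriangular matrices. For a Lagrangian subspace, one square root
turns such a pair into an element of $B_H$. The classification then follows
by rescaling the coordinates.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a symmetric subgroup of a reductive group $G$. A \emph{double flag
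variety} is the product of a flag variety of $H$ with one of $G$, regarded as
an $H$-space. The notion is due to Nishiyama--Ochiai \cite{NO}. Over $\C$,
finiteness of the number of orbits was studied by He--Nishiyama--Ochiai--Oshima
\cite{HNOO}, and Fresse--Nishiyama \cite{FN1,FN2,FN3} found explicit
representatives in types AIII and CI. Over $\R$, Nishiyama--{\O}rsted
\cite{NOr} described open orbits for the symplectic group. More recently,
Nishiyama--Tauchi \cite{NT} determined all the orbits in the two cases below.
Our purpose is to simplify the proof of this classification.

\begin{setting}\label{setting}
We treat the following cases together.
\begin{enumerate}
\item[(A)] $\F=\C$ and $G=\U(n,n)$.
\item[(B)] $\F=\R$ and $G=\Sp_{2n}(\R)$.
\end{enumerate}
Here $P_G$ is the Siegel parabolic subgroup, $H\simeq\GL_n(\F)$ is its Levi
factor, and $B_H\subset H$ corresponds to the upper triangular group $B_n(\F)$.
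We put $\X=H/B_H\times G/P_G$.
\end{setting}

The points of $G/P_G$ are the Lagrangian subspaces $W$ of $\F^{2n}$ (see
Section~\ref{sec:prelim}), and $(gB_H,W)\mapsto B_Hg^{-1}W$ identifies
$H\backslash\X$ with $B_H\backslash G/P_G$. We write $[n]=\{1,\dots,n\}$ and
denote the standard basis of $\F^{2n}$ by $e_1,\dots,e_n,f_1,\dots,f_n$.

\subsection{Classification of orbits by partial permutations and graphs}

We recall the two parameter sets of \cite{NT}.

\begin{definition}
A \emph{signed partial permutation} is an $n\times n$ matrix with entries
$0,\pm1$ in which no row or column has two nonzero entries. Let $\Om$ consist
of the $2n\times n$ matrices
$\omega=\left(\begin{smallmatrix}\tau_1\\ \tau_2\end{smallmatrix}\right)$
of rank $n$ such that $\tau_1,\tau_2$ are signed partial permutations and
${}^t\tau_1\tau_2$ is symmetric. The last condition says that the column space
$[\omega]$ is Lagrangian.

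An element $\varepsilon$ of $\Z_2^n=\{\pm1\}^n$ acts on $\Om$ from the left as
$\diag(\varepsilon,\varepsilon)$. The group $\Z_2^n\rtimes\Sn$ acts from the
right by signed permutations of the columns.
\end{definition}

\begin{definition}
A \emph{decorated $n$-clan} is a graph on $[n]$ made of disjoint arcs and
isolated vertices, each isolated vertex having a label $+$, $-$, $c$ or $d$.
Let $\Gamma(n)$ be the set of these graphs. For $\gamma\in\Gamma(n)$, we write
$\gamma(j)$ for the label of $j$, or for the other end of the arc at $j$. Let
$\omega_\gamma\in\Om$ be the matrix whose columns are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
\gamma(j) & d & c & \pm & i\in[n]\\ \hline
\text{$j$-th column of }\omega_\gamma & e_j & f_j & f_j\pm e_j & f_j+e_i\\ \hline
\end{array}
\]
\end{definition}

The following is the main theorem of \cite{NT}, in both of its forms.

\begin{theorem}[{\cite[Thms.~1.5 and 1.15]{NT}}]\label{thm:main}
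In Cases {\upshape(A)} and {\upshape(B)}, the assignments
$\gamma\mapsto\omega_\gamma$ and $\omega\mapsto B_H[\omega]$ induce bijections
\begin{equation}\label{eq:main}
\Gamma(n)\xrightarrow{\;\sim\;}
\Z_2^n\backslash\Om/(\Z_2^n\rtimes\Sn)\xrightarrow{\;\sim\;}
B_H\backslash G/P_G\simeq H\backslash\X .
\end{equation}
Thus the same matrices represent the orbits in the two cases, and there are
$\sum_{k}(2k-1)!!\binom{n}{2k}4^{n-2k}$ orbits.
\end{theorem}

\subsection{Monomial subspaces}

We first classify the orbits of the subgroup $N_H\subset B_H$ of unitriangular
matrices. They are infinite in number, but they have a canonical form.

\begin{definition}
A basis of a subspace of $\F^{2n}$ is \emph{monomial} if
\begin{enumerate}
\item[(M1)] each member has the form $ae_i+bf_j$, where one of $a,b\in\F$ may
be zero;
\item[(M2)] no standard basis vector occurs with nonzero coefficient in two
members.
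\end{enumerate}
A subspace is \emph{monomial} if it has a monomial basis.
\end{definition}

\begin{theorem}\label{thm:N}
Each $N_H$-orbit on $G/P_G$ contains exactly one monomial subspace.
\end{theorem}

The idea is to disregard the Lagrangian condition at first. An arbitrary
subspace $W$ can be written as $\diag(u,v)M$, with $u$ upper unitriangular, $v$
lower unitriangular, and $M$ a uniquely determined monomial subspace. If $W$ is
Lagrangian, uniqueness forces $M$ to be Lagrangian too, and the element of
$N_H$ given by
\[
u\,(v^*u)^{-1/2}
\]
also carries $M$ to $W$. Theorem~\ref{thm:main} follows by letting the diagonal
torus act on $M$.

\subsection{Relation to earlier works}

The proof in \cite[\S\S3--5]{NT} has four stages. It stratifies $G/P_G$ and
identifies the orbits in each stratum with Borel orbits of Hermitian matrices.
It normalizes these matrices by an inductive Gaussian elimination with several
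cases. It separates the normal forms by recovering them, again inductively,
from ranks and signatures of submatrices. Finally it carries out the first
stage once more for $\Om$. The other approaches in \cite[\S\S7--8]{NT} combine
known classifications over $\C$ with Galois cohomology or Matsuki duality; see
also \cite{NT2} for $\U(2,2)$.

The proof below needs no reduction to strata, no induction on $n$, and no rank
or signature invariants. One uniqueness statement, Lemma~\ref{lem:monomial},
both separates the orbits and supplies the symmetry of the normal form. The
different kinds of vertices appear only in the final rescaling.

The ingredients have precedents. Lemma~\ref{lem:monomial} is a variant of the
Bruhat decomposition, and its existence part is the familiar fact that two
filtrations have a common adapted basis. Its analogue for a pair of complex
Borel subgroups is in \cite[\S8]{FN1} and \cite[Thm.~2.2]{FN3}. For graphs of
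matrices it is \cite[Thm.~2.1(b)]{Sz}, which Szechtman already uses to prove
uniqueness of the normal form of a symmetric matrix under unitriangular
congruence \cite[Thm.~3.1]{Sz}. Applying an involution to a Bruhat normal form
is the method of Springer \cite{Sp} and Helminck--Wang \cite{HW} for symmetric
spaces. Square roots which are polynomials in a matrix are a classical means of
comparing orbits (see Ohta \cite{Oh}).

The closest argument is that of Fresse--Nishiyama \cite[\S4]{FN2}, who use
square roots to embed the complex orbits of type CI into those of type AIII.
This embedding fails over $\R$. For $n=1$, the lines through $f_1+e_1$ and
$f_1-e_1$ are conjugate under $\GL_1(\F)\times\GL_1(\F)$ but not under $B_H$.
Our observation is that the obstruction lies entirely in the torus, so that the
argument can be run for $N_H$, directly on the Grassmannian.

\subsection{Summary of the sections}

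Section~\ref{sec:prelim} sets up the notation. Theorem~\ref{thm:N} is proved in
Section~\ref{sec:N} and Theorem~\ref{thm:main} in Section~\ref{sec:B}.
Section~\ref{sec:cor}, which is not needed for these proofs, recovers the
descriptions of the orbits by smaller symmetric spaces and by complex orbits.

\section{Preliminary}\label{sec:prelim}

We write $a^*$ for the conjugate transpose of a matrix $a$. In Case (B) the
conjugation is trivial, and ``Hermitian'' means ``symmetric''. Let $V^+$ be the
span of the $e_i$ and $V^-$ that of the $f_j$, both identified with $\F^n$. A
vector of $\F^{2n}$ is written $x+y$ with $x\in V^+$ and $y\in V^-$.

\subsection{Lagrangian subspaces}

In both cases $G$ is the isometry group of the form
\[
\langle x+y,\;x'+y'\rangle=x^*y'-y^*x' .
\]
(In Case (A), multiplication by $\sqrt{-1}$ makes it Hermitian of signature
$(n,n)$.) A subspace $W$ is \emph{Lagrangian} if $W=W^\perp$. The group $P_G$
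is the stabilizer of $V^+$, and as usual Witt's theorem identifies $G/P_G$ with
the set of Lagrangian subspaces. The group $H$ consists of the matrices
\[
h(a)=\diag(a,(a^*)^{-1})\qquad(a\in\GL_n(\F)).
\]
Taking $a$ upper triangular, upper unitriangular or diagonal gives the
subgroups $B_H$, $N_H$ and $T_H$, with $B_H=N_HT_H$. For any subspace $W$ and
any $u,v\in\GL_n(\F)$, the definition of the form gives
\begin{equation}\label{eq:perp}
(\diag(u,v)W)^\perp=\diag(v^*,u^*)^{-1}W^\perp .
\end{equation}

\subsection{Leading terms and atoms}

The \emph{terms} of a vector are the nonzero summands $ae_i$ and $bf_j$ of its
expansion, \emph{coefficients included}. Give $ae_i$ the degree $i$ and $bf_j$
the degree $n+1-j$. For a nonzero vector $w$ in $V^+$ or in $V^-$, let $\lt(w)$
be its term of highest degree and $\deg w$ that degree. Put $\lt(0)=0$ and
$\deg 0=0$. The group
\[
\NN=\{\diag(u,v)\mid u\text{ upper unitriangular},\
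v\text{ lower unitriangular}\}
\]
contains $N_H$, and it preserves leading terms in $V^+$ and in $V^-$.

Let $M$ be a monomial subspace. We call the nonzero multiples of the members of
a monomial basis the \emph{atoms} of $M$. By (M2), no cancellation takes place
in a linear combination of the members. Hence the atoms are the nonzero vectors
of $M$ whose support is minimal under inclusion, so the monomial basis is
unique up to order and scaling. For the same reason:
\begin{enumerate}
\item[$(*)$] Each term of a vector $w\in M$ belongs to exactly one atom of $M$,
and all the terms of this atom are terms of $w$.
\end{enumerate}

\section{Orbits of the unitriangular groups}\label{sec:N}

\subsection{Monomial form of an arbitrary subspace}

\begin{lemma}\label{lem:monomial}
For every subspace $W\subset\F^{2n}$, the orbit $\NN W$ contains exactly one
monomial subspace.
\end{lemma}

\begin{proof}
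First we prove existence. Choose a basis $w_k=x_k+y_k$ of $W$ which minimizes
$\sum_k(\deg x_k+\deg y_k)$. Suppose that $\deg x_k=\deg x_l>0$ for some
$k\ne l$, where we may assume $\deg y_l\le\deg y_k$. Subtracting a suitable
multiple of $w_l$ from $w_k$ lowers $\deg x_k$ without raising $\deg y_k$,
which contradicts minimality. So the nonzero $x_k$ have distinct degrees.

Hence there is an upper unitriangular $u$ with $u\lt(x_k)=x_k$ for all $k$.
Indeed, take $a^{-1}x_k$ as its $i$-th column when $\lt(x_k)=ae_i\neq0$, and
take the remaining columns from the identity matrix. Likewise there is a lower
unitriangular $v$ with $v\lt(y_k)=y_k$ for all $k$. The vectors
$\lt(x_k)+\lt(y_k)$ form a monomial basis of $\diag(u,v)^{-1}W$.

Next we prove uniqueness. Let $M$ and $M'=gM$ be monomial, with $g\in\NN$, and
let $x+y$ be an atom of $M$. The roles of $V^+$ and $V^-$ are symmetric, so we
may assume $x\ne0$. Then $x=\lt(gx)$ is a term of $gx+gy\in M'$. By $(*)$, the
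space $M'$ has an atom $x+y'$ in which $y'$ is zero or a term of $gy$. Since
$\lt(gy)=y$, we get
\[
y'=y\qquad\text{or}\qquad\deg y'<\deg y .
\]
Now apply the same reasoning to $g^{-1}$ and $x+y'$. It leads back to $x+y$,
the only atom of $M$ with the term $x$, and gives $\deg y\le\deg y'$. Therefore
$y'=y$. Thus $M'$ contains every atom of $M$, and $M=M'$ by dimension.
\end{proof}

\subsection{Lagrangian subspaces and a square root}

\begin{lemma}\label{lem:perp}
If $M$ is monomial, then so is $M^\perp$.
\end{lemma}

\begin{proof}
Each member $ae_i+bf_j$ of a monomial basis of $M$ imposes the equation
$\bar a\eta_i=\bar b\xi_j$ on a vector $\sum_k(\xi_ke_k+\eta_kf_k)$ of
$M^\perp$. By (M2), no unknown occurs in two equations. So a monomial basis of
$M^\perp$ consists of the vectors $\bar ae_j+\bar bf_i$ for the members with
$ab\ne0$, together with the standard basis vectors whose coordinates occur in
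no equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Uniqueness follows from Lemma~\ref{lem:monomial}, because $N_H\subset\NN$.

Let $W$ be Lagrangian, and write $W=\diag(u,v)M$ with $M$ monomial and
$\diag(u,v)\in\NN$. Put $p=v^*u$, which is upper unitriangular. From
\eqref{eq:perp} and $W^\perp=W$ we obtain
\[
M^\perp=\diag(v^*,u^*)W=\diag(p,p^*)M .
\]
The monomial subspaces $M^\perp$ and $M$ thus lie in one $\NN$-orbit, so they
are equal by Lemma~\ref{lem:monomial}. In other words, $\diag(p,p^*)$
stabilizes $M$.

Since $(p-1)^n=0$, the matrix
\[
s=\sum_{k=0}^{n-1}\binom{1/2}{k}(p-1)^k
\]
is an upper unitriangular square root of $p$. The coefficients are rational, so
$\diag(s,s^*)$ is the same polynomial evaluated at $\diag(p,p^*)$. It therefore
stabilizes $M$ as well. Put $b=us^{-1}$, which equals $(v^*)^{-1}s$ because
$s^2=v^*u$. Then $h(b)\in N_H$ and $(b^*)^{-1}=v(s^*)^{-1}$, whence
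\[
h(b)M=\diag(u,v)\diag(s,s^*)^{-1}M=\diag(u,v)M=W .\qedhere
\]
\end{proof}

\begin{example}
Let $n=2$, and let $W$ be spanned by $f_1+\alpha e_1+e_2$ and $f_2+e_1$, where
$\alpha\in\R$. Taking leading terms gives the basis $f_1+e_2,\ f_2+e_1$ of $M$,
with $u=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ and
$v=1$. Hence $W=h(b)M$ for
$b=u^{1/2}=\left(\begin{smallmatrix}1&\alpha/2\\0&1\end{smallmatrix}\right)$.
\end{example}

\section{Orbits of the Borel subgroup}\label{sec:B}

Let $I\subset[n]$, and let $z=(z_{ij})_{i,j\in I}$ be a matrix over $\F$ in
which no row or column has two nonzero entries. We write $M(I,z)$ for the
subspace with the monomial basis
\begin{equation}\label{eq:basis}
w_j=f_j+\sum_{i\in I}z_{ij}e_i\quad(j\in I),\qquad
w_j=e_j\quad(j\notin I).
\end{equation}
This subspace determines $I$ and $z$. For an invertible
$t=\diag(t_1,\dots,t_n)$ we have
\begin{equation}\label{eq:torus}
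h(t)M(I,z)=M\bigl(I,(t_iz_{ij}\bar t_j)\bigr).
\end{equation}

\begin{lemma}\label{lem:list}
The monomial Lagrangian subspaces are the $M(I,z)$ with $z$ Hermitian.
\end{lemma}

\begin{proof}
Let $M$ be monomial and Lagrangian, and let $I$ be the set of $j$ such that
$f_j$ occurs in some vector of $M$. Then $e_j$ lies in $M^\perp=M$ exactly when
$j\notin I$. Up to scalars, these $e_j$ are the atoms contained in $V^+$, and
by (M2) they occur in no other atom. So the monomial basis of $M$ can be scaled
to the form \eqref{eq:basis}.

The only pairings among the vectors \eqref{eq:basis} that can be nonzero are
$\langle w_i,w_j\rangle=\bar z_{ji}-z_{ij}$ for $i,j\in I$. Hence $M(I,z)$ is
Lagrangian if and only if $z$ is Hermitian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second map in \eqref{eq:main} is well defined, because column operations
preserve $[\omega]$ and $\diag(\varepsilon,\varepsilon)=h(\varepsilon)\in B_H$.
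It suffices to show that the composite is bijective and that the first map is
surjective.

First we treat the composite. The torus $T_H$ preserves the set of monomial
subspaces, and $B_H=N_HT_H$. So by Theorem~\ref{thm:N}, the monomial subspaces
in any $B_H$-orbit on $G/P_G$ form exactly one $T_H$-orbit. To a monomial
Lagrangian subspace $M(I,z)$ we attach a clan $\gamma$ and a diagonal matrix
$t$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|}\hline
 & \gamma(j) & t_j\\ \hline
j\notin I & d & 1\\ \hline
\text{column $j$ of $z$ is zero} & c & 1\\ \hline
z_{jj}\ne0 & \text{the sign of }z_{jj} & |z_{jj}|^{-1/2}\\ \hline
z_{ij}\ne0,\ i\ne j & i &
 z_{ji}^{-1}\text{ if }j<i,\quad 1\text{ if }j>i\\ \hline
\end{array}
\]
Since $z$ is Hermitian, $\gamma$ belongs to $\Gamma(n)$. By \eqref{eq:torus},
the clan is constant on $T_H$-orbits, and
\[
h(t)M(I,z)=[\omega_\gamma].
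\]
For every $\gamma\in\Gamma(n)$, the clan attached to $[\omega_\gamma]$ is
$\gamma$ itself. Hence each $B_H$-orbit contains $[\omega_\gamma]$ for exactly
one $\gamma$, and the composite is bijective.

Next let $\omega\in\Om$. Its columns form a monomial basis, with coefficients
$\pm1$, of a Lagrangian subspace $M(I,z)$. The nonzero entries of $z$ are then
$\pm1$, so the matrix $t$ in the table lies in $\Z_2^n$. The columns of
$h(t)\omega$ and those of $\omega_\gamma$ are two monomial bases of the same
subspace, both with coefficients $\pm1$. They therefore agree up to order and
signs. Thus the first map is surjective.

The number of orbits is obtained by counting the clans with $k$ arcs.
\end{proof}

\section{Smaller symmetric spaces and complex orbits}\label{sec:cor}

\subsection{Smaller symmetric spaces}

Let $K_{p,q}$ be $\U(p,q)$ in Case (A) and $\mathrm{O}(p,q)$ in Case (B). Let
$\Gamma(p,q)\subset\Gamma(p+q)$ consist of the clans without $c$ or $d$ in
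which the number of $+$ minus the number of $-$ is $p-q$. These are the clans
of Matsuki--Oshima \cite{MO}.

\begin{corollary}[{cf.\ \cite[Thm.~1.7]{NT}}]
We have $B_{p+q}(\F)\backslash\GL_{p+q}(\F)/K_{p,q}\simeq\Gamma(p,q)$ and
\[
H\backslash\X\simeq\coprod_{J\subset I\subset[n]}\ \coprod_{p+q=\#J}
B_{p+q}(\F)\backslash\GL_{p+q}(\F)/K_{p,q}.
\]
\end{corollary}

\begin{proof}
By Sylvester's law of inertia, $\GL_{p+q}(\F)/K_{p,q}$ is the set of invertible
Hermitian matrices $z$ of signature $(p,q)$, with the action $z\mapsto aza^*$.
The map sending $z$ to the column space of
$\left(\begin{smallmatrix}z\\1\end{smallmatrix}\right)$ embeds this set
equivariantly among the Lagrangian subspaces of $\F^{2(p+q)}$. An arc
contributes $(1,1)$ to the signature, so $[\omega_\gamma]$ lies in the image
exactly when $\gamma\in\Gamma(p,q)$. Theorem~\ref{thm:main} now gives the first
bijection. For the second, sort the elements of $\Gamma(n)$ by the set
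$[n]\setminus I$ of vertices labelled $d$ and the set $I\setminus J$ of
vertices labelled $c$.
\end{proof}

\subsection{Real points of complex orbits}

In Case (A), the complexification $B_{H_\C}$ consists of the invertible
matrices $\diag(b,b')$ with $b$ upper and $b'$ lower triangular, and it acts on
all $n$-dimensional subspaces of $\C^{2n}$. In Case (B) one imposes
$b'={}^tb^{-1}$ and keeps only the subspaces which are Lagrangian for the
complexified symplectic form. In both cases the set of real points is $G/P_G$.
Let $\Rn$ be the set of $\tau\in\Om$ without negative entries, and let
$d(\tau)$ be the number of columns of $\tau$ of the form $e_j+f_j$.

\begin{corollary}[{cf.\ \cite[Thm.~1.25]{NT}}]
The $B_{H_\C}$-orbits with a real point are the orbits $B_{H_\C}[\tau]$ for
$\tau\in\Rn/\Sn$, and these are distinct. The real points of $B_{H_\C}[\tau]$
form $2^{d(\tau)}$ orbits of $B_H$.
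\end{corollary}

\begin{proof}
The set $\Rn/\Sn$ is represented by the $\omega_\gamma$ for which $\gamma$ has
no label $-$, and $d(\omega_\gamma)$ counts the labels $+$. By
Theorem~\ref{thm:main}, it is enough to show that $[\omega_\gamma]$ and
$[\omega_{\gamma'}]$ are $B_{H_\C}$-conjugate if and only if $\gamma$ and
$\gamma'$ differ only in their signs.

If they are conjugate, Lemma~\ref{lem:monomial} over $\C$ shows that a diagonal
matrix carries one to the other. Their atoms then have the same supports, so
only the signs can differ. Conversely, the diagonal matrix which multiplies
$e_j$ by $\sqrt{-1}$ and $f_j$ by $-\sqrt{-1}$, and fixes the other basis
vectors, belongs to $B_{H_\C}$ and reverses a sign at $j$.
\end{proof}

\begin{thebibliography}{HNOO13}

\bibitem[FN19]{FN1}
L.~Fresse and K.~Nishiyama,
\emph{A generalization of Steinberg theory and an exotic moment map},
arXiv:1904.13156.

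\bibitem[FN21]{FN2}
L.~Fresse and K.~Nishiyama,
\emph{Orbit embedding for double flag varieties and Steinberg maps},
Contemp. Math. \textbf{768} (2021); arXiv:2009.02698.

\bibitem[FN23]{FN3}
L.~Fresse and K.~Nishiyama,
\emph{On generalized Steinberg theory for type AIII},
Algebr. Comb. \textbf{6} (2023); arXiv:2103.08460.

\bibitem[HNOO13]{HNOO}
X.~He, K.~Nishiyama, H.~Ochiai and Y.~Oshima,
\emph{On orbits in double flag varieties for symmetric pairs},
Transform. Groups \textbf{18} (2013), 1091--1136.

\bibitem[HW93]{HW}
A.~G.~Helminck and S.~P.~Wang,
\emph{On rationality properties of involutions of reductive groups},
Adv. Math. \textbf{99} (1993), 26--96.

\bibitem[MO90]{MO}
T.~Matsuki and T.~Oshima,
\emph{Embeddings of discrete series into principal series},
in: The Orbit Method in Representation Theory, Progr. Math. \textbf{82},
Birkh\"auser, 1990, 147--175.

\bibitem[NO11]{NO}
K.~Nishiyama and H.~Ochiai,
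\emph{Double flag varieties for a symmetric pair and finiteness of orbits},
J. Lie Theory \textbf{21} (2011); arXiv:1009.5279.

\bibitem[N{\O}18]{NOr}
K.~Nishiyama and B.~{\O}rsted,
\emph{Real double flag varieties for the symplectic group},
J. Funct. Anal. \textbf{274} (2018); arXiv:1703.06852.

\bibitem[NT25a]{NT2}
K.~Nishiyama and T.~Tauchi,
\emph{Real double flag variety for the symmetric pair
$(U(p,p),GL_p(\mathbb{C}))$ and Galois cohomology}, arXiv:2504.09177.

\bibitem[NT25b]{NT}
K.~Nishiyama and T.~Tauchi,
\emph{Orbit structures on real double flag varieties for the Siegel parabolic
subgroups}, arXiv:2506.12663.

\bibitem[Oht08]{Oh}
T.~Ohta,
\emph{An inclusion between sets of orbits and surjectivity of the restriction
map of rings of invariants}, Hokkaido Math. J. \textbf{37} (2008), 437--454.

\bibitem[Spr85]{Sp}
T.~A.~Springer,
\emph{Some results on algebraic groups with involutions},
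in: Algebraic Groups and Related Topics, Adv. Stud. Pure Math. \textbf{6},
North-Holland, 1985, 525--543.

\bibitem[Sze13]{Sz}
F.~Szechtman,
\emph{Equivalence and congruence of matrices under the action of standard
parabolic subgroups}, arXiv:1308.4624.

\end{thebibliography}

\end{document}
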